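\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\FF}{\mathbb F}\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
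\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Many extremal configurations at the smallest Tur\'an density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypergraph Tur\'an problems, stability, Lagrangians, feasible regions}

\begin{abstract}
Liu, Mubayi, and Reiher found, for every $t$, a finite family of triple systems with stability number $t$. Its Tur\'an density is close to $1$, and they asked how small this density can be. We show that for every $t$ it can be less than $\sqrt3-3/2=0.2320\ldots$, the general lower bound being $2/9=0.2222\ldots$. Our families retain the exact Tur\'an number, the strong stability theorem, and the $t$ global maxima of the feasible region function. For $r$-graphs with $r\ge5$ we settle the question completely: every positive integer is the stability number of a finite family of Tur\'an density $r!/r^r$, which is the smallest positive Tur\'an density.
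\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stability}
Let $\cF$ be a family of $r$-uniform hypergraphs ($r$-graphs). We write $\ex(n,\cF)$ for the largest number of edges of an $n$-vertex $r$-graph with no subgraph in $\cF$, and $\pi(\cF)=\lim_{n\to\infty}\ex(n,\cF)/\binom nr$ for the \emph{Tur\'an density} of $\cF$. Hypergraphs are identified with their edge sets, and $v(\cH)$ is the number of vertices of $\cH$.

The \emph{stability number} $\xi(\cF)$ counts the essentially different near-extremal configurations. It is the least $t$ for which one can choose $n$-vertex $r$-graphs $\cG_1(n),\dots,\cG_t(n)$, for all $n$, with the following property. For every $\delta>0$ there is $\eps>0$ such that, for large $n$, each $\cF$-free $r$-graph with $n$ vertices and more than $(1-\eps)\ex(n,\cF)$ edges differs from a copy of some $\cG_i(n)$ in at most $\delta n^r$ edges. If there is no such $t$, then $\xi(\cF)=\infty$.

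Families of graphs have stability number $1$, by the Erd\H os--Simonovits theorem~\cite{Si}. Liu and Mubayi~\cite{LM2} found a finite family of triple systems with $\xi=2$ and $\pi=4/9$. Liu, Mubayi, and Reiher~\cite{LMR} then obtained $\xi=t$ for every $t$, and Hou, Li, Wang, and Zhang~\cite{HLWZ} gave a second construction, with irrational densities. In both constructions the density tends to $1$ as $t$ grows. Liu and Pikhurko~\cite{LP} proved a general realization theorem for finite sets of minimal patterns, and prescribed stability numbers also arise in the work of Li and Liu~\cite{LL2} on undecidability.

In~\cite[Section~6]{LMR} it is asked how small the density of a family of triple systems with stability number $t\ge2$ can be. Families of density $0$ have stability number $1$, and by a theorem of Erd\H os~\cite{E64} no Tur\'an density lies in $(0,r!/r^r)$. Thus
\begin{equation}\label{eq:lower}
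\xi(\cF)\ge2\quad\Longrightarrow\quad\pi(\cF)\ge r!/r^r.
\end{equation}
For $r=3$ and $\xi=\infty$ this bound is attained, by a finite family of Hou, Li, Liu, Mubayi, and Zhang~\cite{HLLMZ} and by a single triple system of Li and Liu~\cite{LL1}. Those examples rest on a continuum of extremal configurations. A finite stability number requires isolated ones, and to our knowledge no family with $\pi=r!/r^r$ and $1<\xi<\infty$ was known for any $r$. Our first result says that for $r\ge5$ the bound~\eqref{eq:lower} is attained for every finite stability number.

An $r$-graph $\cH$ is a \emph{blow-up} of $\cG$ if for some map $\psi\colon V(\cH)\to V(\cG)$ the edges of $\cH$ are precisely the $r$-sets mapped onto edges of $\cG$. The fibers of $\psi$ are its \emph{classes}. Subgraphs of blow-ups of $\cG$ are called \emph{$\cG$-colorable}.

\begin{theorem}\label{thm:exact}
For all integers $r\ge5$ and $t\ge1$ there is a finite family $\cF$ of $r$-graphs with the following properties.
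\begin{enumerate}
\item We have $\ex(n,\cF)\le(n/r)^r$ for every $n$, with equality if $r\mid n$. In particular, $\pi(\cF)=r!/r^r$.
\item We have $\xi(\cF)=t$. Moreover, the $r$-graphs $\cG_1(n),\dots,\cG_t(n)$ witnessing this can be taken to be $\cF$-free and to have exactly $\ex(n,\cF)$ edges whenever $2r(t-1)!$ divides $n$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:exact} is not accessible through the realization theorem of~\cite{LP}, because a single edge is the only minimal $r$-graph with Lagrangian $r^{-r}$. We mention that $r!/r^r$ has recently turned out to be a non-jump for $r\ge5$ (see~\cite{GS} and the references there). That result concerns densities slightly above $r!/r^r$ and is not used here.

Our second result covers every uniformity, and in particular triple systems, at a slightly larger density. It has the strong form of stability established in~\cite{LMR}. Put
\[
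\rho_r=r!\,\max_{0<\alpha<1}\frac{\alpha}{1-\alpha^r}\left(\frac{1-\alpha}{r-1}\right)^{r-1}.
\]
We shall see that
\begin{equation}\label{eq:rho}
\rho_3=\sqrt3-\frac32\qquad\text{and}\qquad\rho_r<\frac{r!}{r^r}\cdot\frac1{1-(r-1)^{-r}}.
\end{equation}

\begin{theorem}\label{thm:near}
For all integers $r\ge3$ and $t\ge1$ there are $r$-graphs $\cG_1,\dots,\cG_t$ and a finite family $\cF$ of $r$-graphs with $0<\pi(\cF)<\rho_r$ and the following properties.
\begin{enumerate}
\item For every $n$, the number $\ex(n,\cF)$ is the largest size of an $n$-vertex blow-up of one of $\cG_1,\dots,\cG_t$.
\item For every $\delta>0$ there is $\eps>0$ such that, for large $n$, each $\cF$-free $r$-graph with $n$ vertices and at least $(1-\eps)\ex(n,\cF)$ edges becomes $\cG_i$-colorable for some $i$ after the deletion of at most $\delta n$ vertices. Moreover, $\xi(\cF)=t$.
\end{enumerate}
\end{theorem}

We do not determine the minimum density for $r=3$ and $r=4$. In these two cases Theorem~\ref{thm:near} comes within the factors $1.045$ and $81/80$ of~\eqref{eq:lower}, uniformly in $t$.

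\subsection{Feasible regions}
The \emph{shadow} $\partial\cH$ of an $r$-graph $\cH$ consists of the $(r-1)$-sets lying in an edge. The \emph{feasible region} of $\cF$, introduced in~\cite{LM1}, is the set of all limits of the pairs $\bigl(|\partial\cH|/\binom n{r-1},|\cH|/\binom nr\bigr)$ along sequences of $\cF$-free $r$-graphs $\cH$ whose orders $n$ tend to infinity. Its upper boundary is the graph of the \emph{feasible region function} $g(\cF)$, whose maximum is $\pi(\cF)$. For the families in~\cite{LMR} this maximum is attained exactly $t$ times. This phenomenon, too, occurs at low density.

\begin{theorem}\label{thm:feasible}
The family $\cF$ in Theorem~\ref{thm:near} can be chosen so that $g(\cF)$ has exactly $t$ global maxima.
\end{theorem}

For $r=3$ and $t\ge2$ the density in Theorem~\ref{thm:feasible} cannot be lowered to $2/9$. Bringing it arbitrarily close to $2/9$ would refute the conjecture of Erd\H os that $2/9$ is a jump (see Proposition~\ref{prop:29}).

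\subsection*{Organization}
Section~\ref{sec:lag} contains the Lagrangian computations, which are the heart of the paper. In Section~\ref{sec:con} we assemble the extremal configurations, define the forbidden families, and find their Tur\'an numbers. Section~\ref{sec:stab} proves a stability theorem that needs no minimality assumption. The proofs of the three theorems are completed in Section~\ref{sec:feas}, and Section~\ref{sec:rem} discusses what remains open.

\section{Lagrangian}\label{sec:lag}

A \emph{weighting} of an $r$-graph $\cG$ is a probability measure $\mu$ on $V(\cG)$. Put $L_\cG(\mu)=\sum_{E\in\cG}\prod_{u\in E}\mu(u)$. The \emph{Lagrangian} $\lambda(\cG)$ is the maximum of $L_\cG$ over all weightings, and the weightings attaining it are \emph{optimal}. The \emph{link} of a vertex $u$ is $\{E\setminus\{u\}\colon u\in E\in\cG\}$. A set of vertices is \emph{$2$-covered} if any two of its elements lie in a common edge, and $\cG$ is $2$-covered if $V(\cG)$ is. We use two standard facts.

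\begin{fact}[\cite{FR,MS}]\label{f:basic}\leavevmode
\begin{enumerate}
\item If $\mu$ is an optimal weighting of an $r$-graph $\cG$, then the link of every vertex in $\supp\mu$ has weight $r\lambda(\cG)$.
\item If $\Gamma$ is a $K_{k+1}$-free graph, then $L_\Gamma(\mu)\le\frac12(1-\frac1k)$. In case of equality, $\supp\mu$ induces a complete $k$-partite graph whose parts have weight $1/k$.
\end{enumerate}
\end{fact}

For the equality case in (b), note that non-adjacency is transitive on the support of an optimal weighting. Otherwise one gains by moving a little weight from a vertex to two adjacent non-neighbors of it.

\subsection{A nested construction}
Call an $r$-graph \emph{strict} if it is $2$-covered and has a unique optimal weighting, which moreover has full support. A single vertex is strict.

Let $\cA$ be an $r$-graph and let $d\ge1$ satisfy $2^d-1\le v(\cA)$. Fix a surjection $\varphi\colon V(\cA)\to\FF_2^d\setminus\{0\}$ and a set $C$ of $r-3$ new vertices. We denote by $\cA*d$ the $r$-graph on $V(\cA)\sqcup\FF_2^d\sqcup C$ that consists of $\cA$ and all sets
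\[
\{a,b,b'\}\cup C\qquad\text{with } a\in V(\cA),\quad b,b'\in\FF_2^d,\quad \varphi(a)\cdot(b+b')=1.
\]
Giving different cuts to different vertices is the idea behind the crossed blow-ups of~\cite{HLLMZ,HLWZ} and the cut templates of~\cite{LL1}. We combine it with an iteration of the kind studied in~\cite{Pi}.

\begin{lemma}\label{lem:nested}
If $\cA$ is strict and $\lambda(\cA)<\rho_r/r!$, then $\cA*d$ is strict and $0<\lambda(\cA*d)<\rho_r/r!$. Its optimal weighting is constant on $\FF_2^d$. Neither $\lambda(\cA*d)$ nor the optimal weights on $V(\cA)\cup C$ depend on $d$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(\cA)$ and $\rho=\rho_r/r!$. Suppose that $\mu$ gives weight $\alpha$ to $V(\cA)$ and $\beta$ to $\FF_2^d$. The pairs crossing any cut of $\FF_2^d$ have total weight at most $\beta^2/4$, so the AM--GM inequality gives
\begin{equation}\label{eq:nested}
L_{\cA*d}(\mu)\le f(\alpha):=\lambda\alpha^r+\alpha\left(\frac{1-\alpha}{r-1}\right)^{r-1}.
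\end{equation}
We have $f(0)=0$ and $f(\alpha)\le\lambda\alpha^r+\rho(1-\alpha^r)$, with equality for some $\alpha\in(0,1)$. Hence $\Lambda=\max_{[0,1]}f$ lies in $(\lambda,\rho)$ and is attained only in $(0,1)$. With $s=\alpha/(1-\alpha)$, the nonnegative function
\[
(1+s)^r\bigl(\Lambda-f(\alpha)\bigr)=\Lambda(1+s)^r-\lambda s^r-s/(r-1)^{r-1}
\]
is strictly convex for $s\ge0$. So the maximizer $\alpha$ is unique.

For this $\alpha$, equality holds in~\eqref{eq:nested} if and only if $\mu/\alpha$ is optimal on $\cA$, each vertex of $C$ has weight $\beta/2$, and each linear hyperplane of $\FF_2^d$ has weight $\beta/2$. The last condition says that all nontrivial Fourier coefficients of $\mu$ on $\FF_2^d$ vanish, that is, $\mu$ is constant there. Finally, $\cA*d$ is $2$-covered since $\varphi$ maps onto $\FF_2^d\setminus\{0\}$.
\end{proof}

Let us also verify~\eqref{eq:rho}. A maximizer in the definition of $\rho_r$ satisfies $(r\alpha-1)(1+\alpha+\dots+\alpha^{r-1})=r\alpha^r$. For $r=3$ this gives $\alpha=(\sqrt3-1)/2$ and the stated value. In general it gives $r\alpha-1<\alpha$, that is, $\alpha<1/(r-1)$, and the bound follows from $\alpha\bigl(\frac{1-\alpha}{r-1}\bigr)^{r-1}\le r^{-r}$.

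\subsection{Triple systems with Lagrangian $2/27$}
The rest of this section prepares the proof of Theorem~\ref{thm:exact}. We construct triple systems that have many isolated optimal weightings and whose Lagrangian is exactly twice that of an edge. Afterwards we split them into three pieces, each of which behaves like a single edge.

Let $P$ and $Q$ be disjoint sets of vertices arranged on a line. A triple \emph{of type $PQP$} consists of two vertices of $P$ and a vertex of $Q$ between them. The triples of types $PQP$ and $QPQ$ are called \emph{alternating}. They form a version of the circle construction of Frankl and F\"uredi~\cite{FF}.

\begin{lemma}\label{lem:alt}
Let $P=P_1\sqcup\dots\sqcup P_m$ and $Q=\{q_0,\dots,q_m\}$ be arranged as $q_0<P_1<q_1<\dots<P_m<q_m$. Given vertex weights $\mu$, put $p_j=\mu(P_j)$, $p=\mu(P)$, $q=\mu(Q)$, and
\[
2s_j=\sum_{i<j}p_i-\sum_{i>j}p_i,\qquad 2t_j=\sum_{i<j}\mu(q_i)-\sum_{i\ge j}\mu(q_i).
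\]
Then the alternating triples have total weight
\[
\frac{pq^2}4+\frac1{12}\Bigl(p^3-\sum_jp_j^3\Bigr)-\sum_jp_j(s_j-t_j)^2.
\]
\end{lemma}

\begin{proof}
Type $QPQ$ contributes $\sum_jp_j(q^2/4-t_j^2)$. Type $PQP$ contributes $\sum_{i<k}p_ip_k(t_k-t_i)=2\sum_jp_js_jt_j$. The intervals of lengths $p_j$ centered at $s_j$ tile $[-p/2,p/2]$, and integrating $s^2$ over them yields $\sum_j(p_js_j^2+p_j^3/12)=p^3/12$. The lemma follows.
\end{proof}

\begin{constr}\label{con:S}
Let $m\ge1$. Take $A_j=\{a_j,a_j'\}$ for $j\in[m]$, and put $A=\bigcup_jA_j$, $B=\{b_0,\dots,b_m\}$, and $C=\{c_0,\dots,c_m\}$. Arrange the vertices other than $b_0$ as
\[
c_0<A_1<b_1<c_1<A_2<b_2<c_2<\dots<A_m<b_m<c_m.
\]
The vertex $b_0$ has two positions. In comparisons with $A$ it comes first, and in comparisons with $C$ it occupies the place of $b_m$. Accordingly we put $B_j=\{b_j\}$ for $1\le j<m$ and $B_m=\{b_m,b_0\}$. The triple system $\cS_m$ consists of
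\begin{itemize}
\item all triples with one vertex in each of $A$, $B$, and $C$,
\item all alternating triples on $A\cup B$, on $A\cup C$, and on $B\cup C$,
\item the triples $A_j\cup\{b\}$ with $j\in[m]$ and $b\in B_j$.
\end{itemize}
\end{constr}

The system $\cS_1$ is the six-vertex configuration used in~\cite{LM2}. Every $\cS_m$ is $2$-covered.

Let $m\in J\subseteq[m]$ and $k=|J|$. The sets $A_j$ with $j\in J$ cut $C$ into $k+1$ intervals, the last of which is $\{c_m\}$. We call a weighting \emph{$J$-balanced} if it gives weight $\frac1{6k}$ to
\begin{itemize}
\item each vertex of $\bigcup_{j\in J}A_j$, each of $b_0$ and $b_m$, and each of the two outer intervals,
\end{itemize}
and weight $\frac1{3k}$ to
\begin{itemize}
\item each $b_j$ with $j\in J\setminus\{m\}$, and each of the $k-1$ inner intervals.
\end{itemize}
These weights sum to $1$.

\begin{proposition}\label{prop:S}
We have $\lambda(\cS_m)=2/27$. A weighting of $\cS_m$ is optimal if and only if it is $J$-balanced for some $J$ with $m\in J\subseteq[m]$.
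\end{proposition}

\begin{proof}
Let $\alpha,\beta,\gamma,\alpha_j,\beta_j$ be the weights of $A,B,C,A_j,B_j$ under a weighting $\mu$. Apply Lemma~\ref{lem:alt} with $(P,Q)=(A,B)$, $(A,C)$, and $(B,C)$, using the blocks $A_j$, $A_j$, and $B_j$, respectively. The triples $A_j\cup\{b\}$ have total weight at most $\sum_j\alpha_j^2\beta_j/4$. Since $2x^3+y^3-3x^2y=(x-y)^2(2x+y)$, we obtain
\begin{equation}\label{eq:S}
L_{\cS_m}(\mu)\le\Phi-\frac1{12}\sum_j(\alpha_j-\beta_j)^2(2\alpha_j+\beta_j),
\end{equation}
where
\[
\Phi=\alpha\beta\gamma+\frac{\alpha\beta^2+\alpha\gamma^2+\beta\gamma^2}4+\frac{2\alpha^3+\beta^3}{12}.
\]
Because of $\alpha+\beta+\gamma=1$ this can be rewritten as
\begin{equation}\label{eq:Phi}
432\Bigl(\Phi-\frac2{27}\Bigr)=9(\alpha-\beta)^2(4\alpha+1-13\gamma)-(1-3\gamma)^2(5+3\gamma).
\end{equation}
For a $J$-balanced weighting we have $s_j=t_j$ for all $j\in J$ in all three applications of Lemma~\ref{lem:alt}. So~\eqref{eq:S} is an equality and $L_{\cS_m}(\mu)=2/27$. From now on let $\mu$ be optimal, with value $\lambda\ge2/27$.

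\begin{claim}\label{clm:59}
We have $\alpha,\beta\le5/9$.
\end{claim}

\begin{proof}
No edge lies inside $A$. So if $e$ is the weight of the edges with two vertices in $A$, then Fact~\ref{f:basic}(a) gives $3\lambda\alpha\le\lambda+e$. The link of a vertex outside $A$ induces on $A$ a bipartite graph plus at most one edge, which is $K_4$-free. Thus $e\le(1-\alpha)\alpha^2/3\le4/81$, and $3\alpha-1\le e/\lambda\le2/3$. The same argument applies to $B$.
\end{proof}

Claim~\ref{clm:59} yields $|\alpha-\beta|\le(1+9\gamma)/9$ and $4\alpha+1-13\gamma\le(29-117\gamma)/9$. Moreover,
\[
121(1-3\gamma)^2-(1+9\gamma)(29-117\gamma)=2142\gamma^2-870\gamma+92>0,
\]
as the discriminant is negative. If $\gamma\le29/117$, then $1+9\gamma<13/4$, and the first term on the right side of~\eqref{eq:Phi} is at most
\[
\frac{(1+9\gamma)^2(29-117\gamma)}{81}\le\frac{13}4\cdot\frac{121}{81}(1-3\gamma)^2<5(1-3\gamma)^2.
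\]
This contradicts $\Phi\ge2/27$. Therefore $\gamma>29/117$ and $4\alpha+1-13\gamma<0$. Now~\eqref{eq:S} and~\eqref{eq:Phi} force $\lambda=2/27$, $\alpha=\beta=\gamma=1/3$, $\alpha_j=\beta_j$ for all $j$, and equality in~\eqref{eq:S}.

Let $J=\{j\colon\alpha_j>0\}$ and $j\in J$. Equality in~\eqref{eq:S} implies $\mu(a_j)=\mu(a_j')$, and also $s_j=t_j$ for the pairs $(A,B)$ and $(A,C)$. The latter means
\begin{equation}\label{eq:center}
\sum_{i=0}^{j-1}\mu(b_i)=\sum_{i=0}^{j-1}\mu(c_i)=\sum_{i=1}^{j-1}\alpha_i+\frac{\alpha_j}2.
\end{equation}
Since $\mu(b_i)=\alpha_i$ for $1\le i<m$, it follows that $\mu(b_0)=\alpha_j/2$. So all $\alpha_j$ with $j\in J$ are equal. Furthermore, $\alpha_m=\beta_m\ge\mu(b_0)>0$, whence $m\in J$. Together with~\eqref{eq:center} this shows that $\mu$ is $J$-balanced.
\end{proof}

\subsection{Tame triple systems}
Call a triple system $\cT$ \emph{tame} if $\lambda(\cT)\le1/27$ and every weighting $\mu$ with $L_\cT(\mu)=1/27$ has a support that induces a complete tripartite $3$-graph. The three parts then have weight $1/3$. Subgraphs of tame systems are tame. Two of our three pieces will be subgraphs of the following system.

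\begin{constr}
Let $X=\{x_1,\dots,x_n,x_*\}$, $Y_j=\{y_j,y_j'\}$, $Y=\bigcup_{j\in[n]}Y_j$, and $Z=\{z_0,\dots,z_n\}$, arranged as
\[
z_0<x_1<Y_1<z_1<x_2<Y_2<z_2<\dots<x_n<Y_n<z_n.
\]
In comparisons with $Y$ the vertex $x_*$ comes last, and in comparisons with $Z$ it occupies the place of $x_1$. The system $\cW_n$ consists of the triples of types $XYX$, $YZY$, and $ZXZ$, together with the \emph{crossing} triples
\[
x_jy_jz_i\quad(1\le i<j\le n)\qquad\text{and}\qquad x_jy_j'z_0\quad(2\le j\le n).
\]
\end{constr}

The proof below adds up three edge-disjoint links, a device known from the theory of cancellative triple systems~\cite{Bo,KM}.

\begin{lemma}\label{lem:W}
The system $\cW_n$ is tame.
\end{lemma}

\begin{proof}
Let $\mu$ be optimal, with value $\lambda\ge1/27$, and delete all vertices of weight zero.

\smallskip
\emph{First case: No crossing triple remains.}

Let $\alpha,\beta,\gamma$ be the weights of $X,Y,Z$. Then $4\lambda\le\alpha^2\beta+\beta^2\gamma+\gamma^2\alpha$. The argument in this case is cyclically symmetric, so assume that $\beta$ is the median of the three weights. We have
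\[
\alpha^2\beta+\beta^2\gamma+\gamma^2\alpha=\beta(1-\beta)^2-\alpha\beta\gamma-\gamma(\alpha-\beta)(\beta-\gamma)\le\frac4{27},
\]
with equality only for $(\alpha,\beta,\gamma)=(\frac23,\frac13,0)$. Hence $\lambda=1/27$, the set $Z$ is empty, and every vertex of $Y$ cuts $X$ into two segments of equal weight. All these cuts coincide, so the remaining system is complete tripartite.

\smallskip
\emph{Second case: Some crossing triple remains.}

Let $j$ be minimal such that $x=x_j$ lies in a crossing triple, and let $z$ be the last vertex of $Z$ before $x$. At most one vertex $y\in Y_j$ forms an edge with $x$ and $z$, and we take this vertex if it exists. Otherwise $z\ne z_0$ and $xy_j'z_0$ is an edge; in this \emph{exceptional situation} we put $y=y_j'$.

Let $Z^-$ and $Z^+$ be the parts of $Z$ before and after $x$. Let $Y^-$ be the part of $Y$ before $z$, and let $X^+$ be the part of $X$ after $y$. So $X^+$ contains $x_*$ if that vertex is present. Below, $\bar x,\bar y,\bar z$ denote vertices of $X,Y,Z$. The links of $x$, $y$, and $z$ consist of the following pairs.
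\begin{itemize}
\item[$x$:] all pairs between $Z^-$ and $Z^+$; the pairs $\bar x\bar y$ with $\bar x<\bar y<x$ or $x<\bar y<\bar x$; some pairs between $Y_j$ and $Z^-$.
\item[$y$:] all pairs between $X\setminus X^+$ and $X^+$; the pairs $\bar y\bar z$ with $\bar y<\bar z<y$ or $y<\bar z<\bar y$; some pairs between $x$ and $Z^-$.
\item[$z$:] all pairs between $Y^-$ and $Y\setminus Y^-$; the pairs $\bar x\bar z$ with $\bar z<\bar x<z$ or $z<\bar x<\bar z$; some pairs between $x_k$ and $Y_k$, where $k\ge j$.
\end{itemize}
No pair appears twice in this list. Let $\Gamma$ be the union of the three links.

\begin{claim}\label{clm:K4}
The graph $\Gamma$ is $K_4$-free.
\end{claim}

\begin{proof}
Each of $X$, $Y$, and $Z$ induces a bipartite graph, so a $K_4$ has at most two vertices in each of them.

Suppose that it contains $z^-\in Z^-$ and $z^+\in Z^+$. The neighbors of $z^+$ in $Y$ come after $z^+$, while those of $z^-$ come before $z^-$ or lie in $Y_j$. The neighbors of $z^+$ in $X$ come after $z$, while those of $z^-$ come before $z$ or equal $x$; here we use that $z$ is the last vertex of $Z^-$. So $x$ is the only possible common neighbor, a contradiction.

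Suppose that it has two vertices in $Y$, and let $\bar y$ be the one in $Y^-$. The neighbors of $\bar y$ in $X$ come before $\bar y$, and its neighbors in $Z$ lie in $Z^-$ and come after $\bar y$. Together these neighbors form an independent set, again a contradiction.

So the $K_4$ consists of vertices $x^-\in X\setminus X^+$, $x^+\in X^+$, $\bar y$, and $\bar z$. As $\bar y$ is adjacent to $x^+$, it comes after $x$. The pair $x^-\bar y$ can then only belong to the link of $z$, with $x^-=x$. Hence $\bar y=y$ and $xyz$ is an edge. The pair $y\bar z$ can only belong to the link of $x$, so $\bar z\in Z^-$ and $xy\bar z$ is an edge. Finally, the pair $x^+\bar z$ requires $\bar z<x^+<z$, which means $x^+=x_*$ and $\bar z=z_0\ne z$. But by construction $xyz_0$ and $xyz$ are not both edges.
\end{proof}

Fact~\ref{f:basic} and Claim~\ref{clm:K4} give $9\lambda=L_\Gamma(\mu)\le1/3$. So $\lambda=1/27$, and $\Gamma$ is complete tripartite with parts of weight $1/3$. This rules out the exceptional situation, in which $z$ is adjacent to neither end of the edge $xz_0$ of $\Gamma$.

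Thus $x,y,z$ lie in different parts. The neighborhood of $z$ is $\{x,y\}\cup Y^-\cup Z^+$. Since $Y^-$ is joined to $y$ and $Z^+$ is joined to $x$, the sets $\{x\}\cup Y^-$ and $\{y\}\cup Z^+$ are two of the parts. There are no edges between $Y^-$ and $Z^+$, so one of these two sets is empty, and $x$ or $y$ has weight $1/3$.

The link of this vertex has weight $1/9$. So the triples through it have total weight $1/27$, and no other triples remain. Its link is triangle-free, because three triples on four vertices have Lagrangian $4/81>1/27$. By Fact~\ref{f:basic}(b) the link is complete bipartite on the other vertices, as required.
\end{proof}

Now we partition $\cS_m$ into three pieces.
\begin{itemize}
\item $\cT_1$ consists of the triples of types $ABA$, $BCB$, $CAC$, the triples $a_j'b_jc_i$ with $0\le i<j<m$, the triples $a_mb_mc_i$ with $0\le i<m$, and the two triples $A_m\cup\{b\}$ with $b\in B_m$.
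\item $\cT_2$ consists of the triples of types $BAB$, $CBC$, $ACA$, the triples $a_j'b_jc_i$ with $1\le j\le i<m$, and the triples $a_jb_jc_m$ with $1\le j<m$.
\item $\cT_3$ consists of all other edges of $\cS_m$.
\end{itemize}

\begin{proposition}\label{prop:pieces}
The systems $\cT_1,\cT_2,\cT_3$ are tame. If $\mu$ is an optimal weighting of $\cS_m$, then $L_{\cT_i}(\mu)<1/27$ for every $i\in[3]$.
\end{proposition}

\begin{proof}
The piece $\cT_1$ embeds into $\cW_{2m+1}$ by
\begin{gather*}
a_j\mapsto x_{2j},\qquad a_j'\mapsto x_{2j+1},\qquad c_i\mapsto z_{2i+1},\\
b_j\mapsto y_{2j+1}\ \ (1\le j<m),\qquad b_m\mapsto y_{2m},\qquad b_0\mapsto y_{2m}'.
\end{gather*}
The piece $\cT_2$ embeds into $\cW_m$ by the order-reversing map
\[
a_j\mapsto y'_{m+1-j},\quad a_j'\mapsto y_{m+1-j},\quad b_j\mapsto x_{m+1-j}\ \ (j\ge1),\quad b_0\mapsto x_*,\quad c_i\mapsto z_{m-i}.
\]
So both are tame by Lemma~\ref{lem:W}.

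Every edge of $\cT_3$ has exactly one vertex in $B$. The links of $b_0$ and $b_m$ only contain pairs between $A$ and $C$. For $1\le j<m$ the link of $b_j$ contains in addition the pair $a_ja_j'$. In this link the neighborhoods of $a_j$ and $a_j'$ are $\{a_j'\}\cup C\setminus\{c_m\}$ and $\{a_j,c_m\}$, respectively. So all these links are triangle-free, and $L_{\cT_3}(\mu)\le\mu(B)(1-\mu(B))^2/4\le1/27$.

Suppose that equality holds and pass to the support of $\mu$. Then the link of each vertex of $B$ is a complete bipartite graph on $A\cup C$ with sides of weight $1/3$. If no link contains a pair $a_ja_j'$, the sides are always $A$ and $C$, and we are done. So let the link of $b_j$ contain $a_ja_j'$. As $C$ is independent, the above neighborhoods show that $\{a_j\}$ or $\{a_j'\}$ is an entire side. Hence $\mu(A_j)>1/3$. In the link of any other vertex of $B$ the set $A_j$ would lie within one side, so there is no such vertex. Again the support induces a complete tripartite $3$-graph, and $\cT_3$ is tame.

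By Proposition~\ref{prop:S}, the support of an optimal weighting of $\cS_m$ contains $A_m\cup B_m\cup\{c_h,c_m\}$ for some $h<m$. On these six vertices $\cT_1$ has five edges, $\cT_3$ has seven, and $\cT_2$ has four edges without a common vertex. A complete tripartite $3$-graph on six vertices has eight edges, six edges, or four edges through a common pair. So no piece induces a complete tripartite $3$-graph on the support, and the last assertion follows from tameness.
\end{proof}

\section{Constructions and Tur\'an numbers}\label{sec:con}

\subsection{The extremal configurations and the forbidden family}

\begin{definition}\label{def:rigid}
Let $\cG_1,\dots,\cG_t$ be $2$-covered $r$-graphs of distinct orders, with weightings $w_1,\dots,w_t$ of full support. A weighting $\mu$ of an $r$-graph $\cJ$ has \emph{type $i$} if $\cJ[\supp\mu]$ is a blow-up of $\cG_i$ whose class weights are given by $w_i$. An $r$-graph $\cG$ with at least one edge is \emph{$t$-rigid} with these \emph{configurations} if every optimal weighting of $\cG$ has a type and each of the $t$ types occurs.
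\end{definition}

\begin{constr}\label{con:near}
Let $r\ge3$ and $t\ge1$. Starting from a single vertex and applying Lemma~\ref{lem:nested} repeatedly with $d=1$, we find a strict $r$-graph $\cA$ with $v(\cA)\ge2^t$ and $\lambda(\cA)<\rho_r/r!$. Put $\cG_d=\cA*d$ for $d\in[t]$, let $w_d$ be its optimal weighting, and let $\cG$ be the disjoint union of $\cG_1,\dots,\cG_t$.
\end{constr}

The $r$-graphs $\cG_d$ are strict, have distinct orders, and share their Lagrangian. An optimal weighting of a disjoint union is supported on one component. So this $\cG$ is $t$-rigid, and $\lambda(\cG)<\rho_r/r!$.

\begin{constr}\label{con:exact}
Let $r\ge5$ and $m\ge1$. Take disjoint sets $Q$ and $R$ of new vertices with $|Q|=4$ and $|R|=r-5$, and let $M_1,M_2,M_3$ be the three perfect matchings of $Q$. With the pieces $\cT_i$ of $\cS_m$, define
\[
\cK_m=\bigl\{E\cup E'\cup R\colon i\in[3],\ E\in\cT_i,\ E'\in M_i\bigr\}.
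\]
Let $\cK_0$ be a single edge.
\end{constr}

\begin{proposition}\label{prop:K}
For every $m\ge0$ we have $\lambda(\cK_m)=r^{-r}$, and $\cK_m$ is $(m+1)$-rigid with configurations $\cK_0,\dots,\cK_m$. The weights on $\cK_0$ equal $1/r$, and for $k\ge1$ the weights on $\cK_k$ are multiples of $1/(2rk)$.
\end{proposition}

\begin{proof}
We may assume $m\ge1$. Let $\mu$ be a weighting in which $V(\cS_m)$ and $Q$ have positive weights $\sigma$ and $\tau$, and let $\mu'$ and $\mu''$ be its normalized restrictions to these sets. Put $h_i=27L_{\cT_i}(\mu')$ and $p_i=4L_{M_i}(\mu'')$. Then
\[
L_{\cK_m}(\mu)=\Bigl(\frac\sigma3\Bigr)^3\Bigl(\frac\tau2\Bigr)^2\prod_{u\in R}\mu(u)\cdot\sum_{i=1}^3p_ih_i.
\]
The factor in front of the sum is at most $r^{-r}$, with equality exactly when $\sigma=3/r$, $\tau=2/r$, and $\mu(u)=1/r$ for $u\in R$. We show that the sum is at most $1$ and find the cases of equality. Propositions~\ref{prop:S} and~\ref{prop:pieces} give $h_i\le1$ and $h:=h_1+h_2+h_3\le2$, and they show that $h=2$ implies $0<h_i<1$ for all $i$. Two of the matchings always form a $4$-cycle, so $p_i+p_j\le1$ for $i\ne j$.

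Suppose first that $p_i>1/2$ for some $i$. Then
\[
\sum_jp_jh_j\le p_ih_i+(1-p_i)(h-h_i)=1-(2p_i-1)(1-h_i)-(1-p_i)(2-h)\le1.
\]
Equality requires $h_i=1$, hence $h<2$, and hence $p_i=1$. In this case $\mu''$ is uniform on one edge of $M_i$, and $\supp\mu'$ induces a complete tripartite subgraph of $\cT_i$. So $\supp\mu$ induces a blow-up of $\cK_0$.

Now suppose that $p_i\le1/2$ for all $i$. Then $\sum_ip_ih_i\le h/2\le1$, with equality if and only if $h=2$ and $p_1=p_2=p_3=1/2$. This means that $\mu'$ is $J$-balanced for some $J$ and that $\mu''$ is uniform. Put $k=|J|$, renumber $J$ increasingly as $[k]$, and contract each of the $k+1$ intervals of $C$ to a vertex. Since $m\in J$ and the last interval is $\{c_m\}$, this map exhibits each $\cT_i[\supp\mu']$ as a blow-up of the corresponding piece of $\cS_k$. So $\supp\mu$ induces a blow-up of $\cK_k$, and for optimal $\mu$ its class weights are multiples of $1/(2rk)$ that depend only on $k$ and $r$.

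All values $k\in\{0,\dots,m\}$ occur. Finally, for $k\ge1$ the $r$-graph $\cK_k$ has $4k+r+1$ vertices. It is $2$-covered, because $\cS_k$ is $2$-covered and its three pieces are nonempty.
\end{proof}

From now on $\cG$ is a $t$-rigid $r$-graph with configurations $(\cG_i,w_i)$. We write $\lambda=\lambda(\cG)$ and $v=v(\cG)$, and we let $\omega>0$ be the smallest value taken by $w_1,\dots,w_t$. Put $N=r\binom{v+1}2$ and note that $N\ge(r+1)v$. As in~\cite{Pi,LP}, we forbid all small obstructions to colorability.

\begin{definition}
The family $\cF=\cF(\cG)$ consists of all $r$-graphs on at most $N$ vertices that are not $\cG$-colorable.
\end{definition}

\subsection{Tur\'an numbers of $\cF(\cG)$}
Blow-ups of $\cG$ are $\cF$-free. In an $\cF$-free $r$-graph every $2$-covered set has at most $v$ vertices, since $v+1$ such vertices together with one edge through each of their pairs would form a member of $\cF$. We also need the observation underlying Zykov symmetrization~\cite{Zy}: if no edge of $\cH$ contains both $u$ and $u'$, then $L_\cH$ changes affinely when weight is moved between $u$ and $u'$.

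\begin{proposition}\label{prop:ex}
For every $n$, the number $\ex(n,\cF)$ is the largest size of an $n$-vertex blow-up of a component of $\cG$. In particular, $\ex(n,\cF)\le\lambda n^r$ and $\pi(\cF)=r!\lambda$.
\end{proposition}

\begin{proof}
Let $\cH$ be $\cF$-free and give each of its $n$ vertices weight $1$. While the support contains two vertices that lie in no common edge, move the entire weight of one of them to the other, in a direction that does not decrease $L_\cH$. We arrive at integer weights with a $2$-covered support. This support, together with one edge through each of its pairs, spans at most $N$ vertices. So the subgraph induced on these vertices has a homomorphism to $\cG$, which maps the support into one component. Pushing the weights forward gives an $n$-vertex blow-up of that component with at least $|\cH|$ edges.
\end{proof}

\section{Stability}\label{sec:stab}

An $n$-vertex blow-up of $\cG_i$ is called \emph{standard} if the class of every vertex $u$ has size $w_i(u)n\pm1$. Such a blow-up has $\lambda n^r-O(n^{r-1})$ edges. The main result of this section is the following.

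\begin{theorem}\label{thm:stab}
For every $\delta>0$ there is $\eps>0$ such that the following holds for large $n$. If $\cH$ is an $\cF$-free $r$-graph with $n$ vertices and $|\cH|\ge(\lambda-\eps)n^r$, then $|\cH\triangle\cB|\le\delta n^r$ for a standard blow-up $\cB$ of some $\cG_i$ on $V(\cH)$.
\end{theorem}

We symmetrize $\cH$ at random, $r+1$ times independently, and mix the outcomes. The mixture has bounded support and is almost optimal, so rigidity applies to it. The first outcome supplies a copy of some $\cG_i$, and the others test a random $r$-tuple of vertices against this copy.

\subsection{General preliminaries}

\begin{lemma}\label{lem:compact}
For every $\eta>0$ there is $\gamma(\eta)>0$ with the following property. Let $\cJ$ be a $\cG$-colorable $r$-graph on at most $N$ vertices and let $\mu$ be a weighting of $\cJ$. Then $L_\cJ(\mu)\le\lambda$. If $L_\cJ(\mu)\ge\lambda-\gamma(\eta)$, then some weighting $\mu^*$ of $\cJ$ with $\|\mu-\mu^*\|_\infty<\eta$ has a type.
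\end{lemma}

\begin{proof}
Let $\nu$ be the image of $\mu$ under a homomorphism $\cJ\to\cG$. Then $L_\cJ(\mu)\le L_\cG(\nu)\le\lambda$. If $L_\cJ(\mu)=\lambda$, then $\nu$ is optimal and $\cJ[\supp\mu]$ is a blow-up of $\cG[\supp\nu]$, so $\mu$ has a type. The lemma follows by compactness, as there are finitely many choices of $\cJ$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $\mu$ be a weighting of an $\cF$-free $r$-graph $\cH$. There is a random weighting $\zeta$ with $|\supp\zeta|\le v$ and $\EE\zeta=\mu$ such that $\EE L_\cH(\theta\zeta+\nu)=L_\cH(\theta\mu+\nu)$ for every real number $\theta$ and every vector $\nu$.
\end{lemma}

\begin{proof}
We use induction on $|\supp\mu|$. If the support is $2$-covered, take $\zeta=\mu$. Otherwise it contains two vertices that lie in no common edge. Moving their combined weight to one or the other gives two weightings with smaller support. The weighting $\mu$ is a convex combination of these two, and $L_\cH(\theta\,\cdot+\nu)$ is affine on the segment between them. Choose one of them with the corresponding probabilities and apply the induction hypothesis.
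\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}
Put $\theta=\omega/(4r)$ and choose constants
\[
1/n\ll\eps\ll\eta\ll\eta'\ll\delta,\ \omega,\ 1/N.
\]
Apply Lemma~\ref{lem:random} to the uniform weighting of $\cH$, let $\zeta_0,\dots,\zeta_r$ be independent copies of the resulting random weighting, and set
\[
\mu=(1-r\theta)\zeta_0+\theta(\zeta_1+\dots+\zeta_r),\qquad T=\{u\colon\zeta_0(u)\ge\omega/(4v)\}.
\]
For each $j\in[r]$ independently, draw a vertex $u_j$ according to $\zeta_j$. Then $(u_1,\dots,u_r)$ is uniformly distributed on $V(\cH)^r$ and independent of $T$. Put $\kappa=\eta+rv\eta/\theta$.

\begin{claim}\label{clm:good}
With probability at least $1-\kappa$, the set $T\cup\{u_1,\dots,u_r\}$ induces in $\cH$ a blow-up of some $\cG_i$ all of whose classes meet $T$.
\end{claim}

\begin{proof}
The $r$-graph $\cJ=\cH[\supp\mu]$ has at most $(r+1)v\le N$ vertices, so it is $\cG$-colorable and $L_\cH(\mu)\le\lambda$. Taking the expectations one at a time gives $\EE L_\cH(\mu)=|\cH|/n^r\ge\lambda-\eps$. By Markov's inequality, $L_\cH(\mu)<\lambda-\gamma(\eta)$ has probability at most $\eps/\gamma(\eta)\le\eta$. For each $j\in[r]$, the event $\theta\zeta_j(u_j)<\eta$ has probability at most $v\eta/\theta$.

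Suppose that none of these events occurs, and take $\mu^*$ from Lemma~\ref{lem:compact}. Every vertex of $T\cup\{u_1,\dots,u_r\}$ has $\mu$-weight at least $\eta$. So it lies in $\supp\mu^*$, which induces a blow-up of some $\cG_i$. A class $K$ of this blow-up satisfies $\mu(K)\ge\omega-N\eta\ge\omega/2$, and therefore $\zeta_0(K)\ge\omega/2-r\theta=\omega/4$. Since $|\supp\zeta_0|\le v$, it meets $T$.
\end{proof}

Fix a value of $T$ for which all but at most $\kappa n^r$ tuples $(u_1,\dots,u_r)$ have the property in Claim~\ref{clm:good}, and call these tuples good. In a blow-up of a $2$-covered $r$-graph with nonempty classes, two vertices lie in the same class if and only if no edge contains both. Hence $i$ and the partition of $T$ into classes are determined by $\cH[T]$, and we fix one labeling of these classes by $V(\cG_i)$. For the same reason, the class to which an entry $u$ of a good tuple belongs is determined by $\cH[T\cup\{u\}]$. Put every such $u$ into its class and distribute the other vertices arbitrarily. The resulting blow-up $\cB'$ of $\cG_i$ agrees with $\cH$ on all good tuples, so $|\cH\triangle\cB'|\le\kappa n^r$.

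The relative class sizes of $\cB'$ form a weighting of $\cG_i$ of value at least $\lambda-\eps-\kappa\ge\lambda-\gamma(\eta')$. By Lemma~\ref{lem:compact} it is within $\eta'$ of a weighting of some type $k$. Merging classes accordingly and moving at most $2v\eta'n+v$ vertices, we turn $\cB'$ into a standard blow-up $\cB$ of $\cG_k$. Each move changes at most $n^{r-1}$ edges, so $|\cH\triangle\cB|\le\delta n^r$.\qed

\subsection{Transversals}
For Construction~\ref{con:near} we need a stronger conclusion. It is obtained with random transversals, as in~\cite{LMR}.

\begin{lemma}\label{lem:strong}
Let $\cG$ be given by Construction~\ref{con:near}. Then in Theorem~\ref{thm:stab} one can also find a set $D$ of at most $\delta n$ vertices such that every set $S\subseteq V(\cH)\setminus D$ that lies in an edge of $\cH$ lies in an edge of $\cB$.
\end{lemma}

\begin{proof}
First we note that every homomorphism $\cG_i\to\cG$ is an automorphism of the component $\cG_i$. Indeed, as $\cG_i$ is $2$-covered, the map is injective and its image lies in one component $\cG_k$. It carries $w_i$ to an optimal weighting of the strict $r$-graph $\cG_k$, so it is onto $V(\cG_k)$. The orders are distinct, whence $k=i$.

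Let $\eta\ll\delta,\omega,1/N$, and use Theorem~\ref{thm:stab} to find a standard blow-up $\cB$ of some $\cG_i$ with $|\cH\triangle\cB|\le\eta^2n^r$. Let $D$ be the set of vertices lying in more than $\eta n^{r-1}$ members of $\cB\setminus\cH$. Then $|D|\le r\eta n\le\delta n$.

Let $\varnothing\ne S\subseteq E\in\cH$ with $S\cap D=\varnothing$. Form a set $T$ by choosing one vertex from each class of $\cB$ uniformly at random. For $u\in S$, let $T_u$ arise from $T$ by substituting $u$ for the vertex chosen from its class. By the union bound, with probability $1-O(\eta)-O(1/n)>0$ the set $T$ avoids $E$ and $\cH$ contains $\cB[T]$ as well as $\cB[T_u]$ for all $u\in S$. Fix such a set $T$.

Since $|T\cup E|\le N$, there is a homomorphism $\varphi\colon\cH[T\cup E]\to\cG$. By the first paragraph it maps $T$ and each $T_u$ bijectively onto $V(\cG_i)$. After composing with an automorphism we may assume that it sends every vertex of $T$ to the label of its class. Then the same holds for every $u\in S$. As $\varphi(E)$ is an edge of $\cG_i$ containing $\varphi(S)$, the set $S$ lies in an edge of $\cB$.
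\end{proof}

\section{Feasible region of $\cF$ and $\xi(\cF)$}\label{sec:feas}

\begin{proposition}\label{prop:xi}
If $\cG$ is $t$-rigid, then $\xi(\cF(\cG))=t$, as witnessed by standard blow-ups of $\cG_1,\dots,\cG_t$.
\end{proposition}

\begin{proof}
Fix a standard $n$-vertex blow-up $\cG_i(n)$ of each $\cG_i$. Any two choices are at edit distance $O(n^{r-1})$, so Theorem~\ref{thm:stab} gives $\xi(\cF)\le t$.

Suppose that $v(\cG_i)>v(\cG_j)$, and place a copy of $\cG_j(n)$ on the vertex set of $\cG_i(n)$. Since $\cG_i$ is $2$-covered, this copy does not contain $\cG_i$. So it misses an edge of $\cG_i(n)$ in every transversal of the classes of $\cG_i(n)$. A random transversal contains a given edge with probability at most $(\omega n-1)^{-r}$, and thus at least $(\omega n-1)^r$ edges are missed. Hence $\cG_1(n),\dots,\cG_t(n)$ are pairwise at edit distance $\Omega(n^r)$. They are $\cF$-free and have $(1-o(1))\ex(n,\cF)$ edges, so $\xi(\cF)\ge t$.
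\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $\cF=\cF(\cK_{t-1})$. Propositions~\ref{prop:K} and~\ref{prop:ex} give $\ex(n,\cF)\le(n/r)^r$, and for $r\mid n$ the balanced complete $r$-partite $r$-graph attains this bound. Proposition~\ref{prop:xi} gives $\xi(\cF)=t$. If $2r(t-1)!$ divides $n$, then all numbers $w_i(u)n$ are integers, and the blow-ups with these class sizes have exactly $(n/r)^r$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Take $\cF=\cF(\cG)$ with $\cG$ from Construction~\ref{con:near}. Proposition~\ref{prop:ex} gives (a) and $0<\pi(\cF)<\rho_r$. Lemma~\ref{lem:strong} shows $\cH-D\subseteq\cB$, which together with Proposition~\ref{prop:xi} proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feasible}]
We use the same family. The shadow densities of the standard blow-ups of $\cG_d=\cA*d$ tend to $\sigma_d=(r-1)!\,L_{\partial\cG_d}(w_d)$. So $g(\cF)$ attains its maximum at $\sigma_1,\dots,\sigma_t$.

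The shadow of $\cG_d$ consists of four disjoint parts:
\begin{itemize}
\item the shadow $\partial\cA$;
\item all sets $\{a,b\}\cup C$ with $a\in V(\cA)$ and $b\in\FF_2^d$;
\item the sets obtained by deleting a vertex of $C$ from an edge $\{a,b,b'\}\cup C$;
\item all sets $\{b,b'\}\cup C$ with distinct $b,b'\in\FF_2^d$.
\end{itemize}
By Lemma~\ref{lem:nested} the weights of the first three parts do not depend on $d$, while the weight of the fourth is a fixed positive multiple of $1-2^{-d}$. Thus $\sigma_1<\dots<\sigma_t$.

Now let $\cH$, $\cB$, and $D$ be as in Lemma~\ref{lem:strong}. Every member of $\partial\cH\setminus\partial\cB$ meets $D$, and every member of $\partial\cB\setminus\partial\cH$ lies in at least $\omega n-1$ members of $\cB\setminus\cH$. Hence
\[
|\partial\cH\triangle\partial\cB|\le\delta n^{r-1}+\frac{r\delta n^r}{\omega n-1}.
\]
As $\delta$ is arbitrary, along any sequence of $\cF$-free $r$-graphs whose orders tend to infinity and whose edge densities tend to $\pi(\cF)$, the shadow densities can accumulate only at $\sigma_1,\dots,\sigma_t$.
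\end{proof}

\section{Concluding remarks}\label{sec:rem}

For $t\ge2$, let $\pi_r(t)$ be the infimum of the Tur\'an densities of families of $r$-graphs with stability number $t$. We have shown that $\pi_r(t)=r!/r^r$ for $r\ge5$, that this infimum is attained, and that
\[
\frac29\le\pi_3(t)<\sqrt3-\frac32,\qquad\frac3{32}\le\pi_4(t)<\frac{81}{80}\cdot\frac3{32}.
\]
Construction~\ref{con:exact} needs three vertices of each edge for $\cS_m$ and two for the matchings, so it does not reach the two remaining cases.

\begin{problem}
For $r\in\{3,4\}$, is there a family of $r$-graphs with Tur\'an density $r!/r^r$ whose stability number is finite and larger than $1$?
\end{problem}

For feasible regions of triple systems the corresponding question has a negative answer.

\begin{proposition}\label{prop:29}
If $\cF$ is a family of triple systems with $\pi(\cF)=2/9$, then $g(\cF)$ has either one global maximum or infinitely many.
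\end{proposition}

\begin{proof}
Let $F_5=\{123,124,345\}$. Suppose first that all blow-ups of $F_5$ are $\cF$-free. For $0<s<1/3$, take classes of sizes about $n/3$, $n/3$, $sn$, $(1/3-s)n$, and $1$. The edge density tends to $2/9$ and the shadow density to $2/3+2s(1/3-s)$. So there are infinitely many global maxima.

Otherwise some member of $\cF$ lies in a blow-up of $F_5$. By~\cite{E64}, an $\cF$-free triple system on $n$ vertices then has $o(n^5)$ copies of $F_5$. By the removal lemma~\cite{Go,RS} it can be made $F_5$-free by deleting $o(n^3)$ edges. Keevash and Mubayi~\cite{KM} proved that an $F_5$-free triple system with $(1/27-o(1))n^3$ edges is within $o(n^3)$ edges of the balanced complete tripartite one. Hence $\xi(\cF)=1$. By~\cite[Proposition~5.2]{LMR}, the number of global maxima of $g(\cF)$, if finite, is at most $\xi(\cF)$.
\end{proof}

So a family of triple systems with exactly $t\ge2$ global maxima has density larger than $2/9$. If $2/9$ is a jump, that is, if some interval $(2/9,2/9+c)$ contains no Tur\'an density, then the densities of such families are bounded away from $2/9$.

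Finally, our families are large, whereas in~\cite{LL1} a single triple system of density $2/9$ has infinite stability number.

\begin{problem}
Can the family in Theorem~\ref{thm:exact} be replaced by a single $r$-graph?
\end{problem}

\end{document}
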